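\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}

\title[One subspace is enough]{One subspace is enough: a short proof of a transcendence criterion for $p$-adic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capuano, Checcoli, Mula and Terracini proved that, under suitable growth conditions, a $p$-adic continued fraction whose partial quotients contain long and early repetitions, direct or mirrored, is rational, quadratic or transcendental. We give a short proof of this theorem, with constants at least as good as theirs. The two kinds of repetition are handled together through a matrix with two factorizations, and the Subspace Theorem is applied once.
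\end{abstract}

\maketitle

\section{Introduction}

A continued fraction algorithm encodes a number by a word, and regularities of the word restrict the arithmetic nature of the number. In $\QQ_p$ the algorithm depends on a \emph{$p$-adic floor function}. This is a map $s\colon\QQ_p\to\ZZ[1/p]$ which is constant on the cosets of $p\ZZ_p$ and satisfies $s(0)=0$ and $|x-s(x)|_p<1$ for all $x$ (see \cite{Bro78}). The \emph{partial quotients} $a_n$ of $\alpha\in\QQ_p$ are defined by
\[
\gamma_0=\alpha,\qquad a_n=s(\gamma_n),\qquad \gamma_{n+1}=\frac1{\gamma_n-a_n}.
\]
We only consider expansions that do not terminate and have $a_0=0$, and we write $\alpha=[0,a_1,a_2,\dots]_s$. The \emph{continuants} are given by $A_{-1}=B_0=1$, $A_0=B_{-1}=0$ and
\begin{equation}\label{eq:rec}
A_n=a_nA_{n-1}+A_{n-2},\qquad B_n=a_nB_{n-1}+B_{n-2}\qquad(n\ge1).
\end{equation}

The regularities we study were singled out by Bugeaud \cite{Bug13}. Let $|X|$ be the length of a finite word $X$, and $\widetilde X$ its mirror image.

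\begin{definition}\label{def:words}
Let $c\ge0$. An infinite word $\omega$ has \emph{property $\spadesuit$} (resp.\ \emph{$\clubsuit$}) \emph{with constant $c$} if there are finite words $U_n,V_n,W_n$ ($n\ge1$) such that:
\begin{enumerate}[label=(\roman*)]
\item $\omega$ begins with $W_nU_nV_nU_n$ (resp.\ with $W_nU_nV_n\widetilde{U_n}$);
\item $|V_n|\le c|U_n|$ and $|W_n|\le c|U_n|$;
\item $|U_n|$ tends to infinity.
\end{enumerate}
\end{definition}

The definition in \cite{CCMT25} also asks that $c>0$ and that $\omega$ be not ultimately periodic. We need neither condition.

Building on his work with Adamczewski \cite{AB05,AB07}, Bugeaud \cite[Theorem 1.3]{Bug13} proved that a real continued fraction with one of these properties, and with $(B_n^{1/n})_n$ bounded, is quadratic or transcendental. This applies in particular to automatic words. In $\QQ_p$, the first results concerned special floor functions and smaller classes of words \cite{Oot17,LMS23}, and the palindromic and quasi-periodic cases were taken up again in \cite{KM26}. The general $p$-adic criterion is the main result of Capuano, Checcoli, Mula and Terracini \cite[Theorem 1.4]{CCMT25}.

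\begin{theorem}[Capuano--Checcoli--Mula--Terracini]\label{thm:intro}
Let $s$ be a $p$-adic floor function, with $p$ odd, and let $\alpha=[0,a_1,a_2,\dots]_s$. Assume that $a_1a_2\cdots$ has property $\spadesuit$ or $\clubsuit$ with constant $c>0$, and that:
\begin{enumerate}[label=(\roman*)]
\item $|A_n|_\infty^{1/n}$, $|B_n|_\infty^{1/n}$ and $|B_n|_p^{1/n}$ are bounded;
\item $|a_n|_p\ge p^k$ for all $n\ge1$, where $k$ is an explicit function of $p$, of $c$ and of the archimedean bounds in \textup{(i)}.
\end{enumerate}
Then $\alpha$ is rational, quadratic or transcendental.
\end{theorem}

The purpose of this article is to give a short proof of Theorem~\ref{thm:intro}. For every $c>0$ we obtain the values of $k$ stated in \cite{CCMT25}, or better ones (Theorem~\ref{thm:main}). A separate assertion of \cite{CCMT25} for $\clubsuit$ with $c=0$ is not part of Theorem~\ref{thm:intro}. We recover it only in a weaker form, as explained in Remark~\ref{rem:zero}.

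The proof in \cite{CCMT25} follows Bugeaud's. It treats $\spadesuit$ and $\clubsuit$ separately, distinguishes five cases, and invokes the Subspace Theorem eight times. Most of the work goes into exploiting the linear relations which that theorem produces.

We never write such a relation down. To each repetition we attach a $2\times2$ matrix of determinant $\pm1$. It has two factorizations: one shows that two linear forms $L_1,L_2$ in its entries are small, and the other bounds two further forms $L_3,L_4$. We then work in a smallest rational subspace containing infinitely many of the matrices. If $\alpha$ has degree at least $3$, the two small forms remain independent there. So the Subspace Theorem applies, whatever the dimension is, and contradicts minimality. We do not use quadratic approximants, limits of ratios of continuants, modifications of the words $U_n,V_n,W_n$, or uniqueness of expansions.

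Several ingredients are known. The four forms, and the entries of the matrix used for $\spadesuit$, are Bugeaud's \cite[\S3]{Bug13}. The matrix used for $\clubsuit$ goes back to \cite{AB07}; see also \cite[\S5]{Bug13} and \cite[\S7]{CCMT25}. Passing to a minimal subspace is a standard device. The determinant in Lemma~\ref{lem:indep} occurs in Stephan's quantitative treatment of the real $\spadesuit$ case \cite[\S4]{Ste26}. There it serves to count points in planes, while hyperplanes are still handled by Bugeaud's case analysis. Our contribution is the remark that this determinant settles all dimensions and both properties at once, together with the uniform derivation of the estimates. For related work in the real setting see also \cite{Lin17} and the very recent preprint \cite{Geo26}, whose proofs we have not compared with ours.

Section~\ref{sec:tool} proves the facts we need on continuants. Section~\ref{sec:main} gives the explicit form of Theorem~\ref{thm:intro}. Section~\ref{sec:subspace} states the Subspace Theorem, which is the only outside result used in the proof, and Section~\ref{sec:proof} contains that proof. Appendix~\ref{app} deals with palindromic prefixes and is not needed elsewhere.

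\section{Toolbox: words and matrices}\label{sec:tool}

For a vector or a matrix, $\|\cdot\|_v$ denotes the largest $v$-adic absolute value of an entry, where $v\in\{\infty,p\}$. The norm $\|\cdot\|_p$ is submultiplicative. For a finite word $X=b_1\cdots b_m$ over $\ZZ[1/p]$ we put
\[
M(X)=\begin{pmatrix}b_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}b_m&1\\1&0\end{pmatrix},
\qquad \pi(X)=|b_1|_p\cdots|b_m|_p .
\]
For the empty word, $M$ is the identity matrix $I$ and $\pi=1$. Both maps turn concatenation into multiplication. Since each factor of $M(X)$ is symmetric with determinant $-1$,
\begin{equation}\label{eq:sym}
M(\widetilde X)=M(X)\tr,\qquad M(X)\,J\,M(X)\tr=\pm J,\qquad\text{where } J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The second identity is a case of $NJN\tr=\det(N)J$, which holds for all $2\times2$ matrices $N$.

\begin{lemma}\label{lem:prefix}
Let $\alpha=[0,a_1,a_2,\dots]_s$ and let $\xi$ be the row vector $(\alpha,-1)$. Then $|a_j|_p>1$ for all $j\ge1$, and every prefix $X=a_1\cdots a_m$, with $m\ge0$, satisfies
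\[
M(X)=\begin{pmatrix}B_m&B_{m-1}\\A_m&A_{m-1}\end{pmatrix},\qquad
\|M(X)\|_p=|B_m|_p=\pi(X),\qquad \|\xi M(X)\|_p=\frac1{\pi(X)}.
\]
\end{lemma}

\begin{proof}
The first formula restates \eqref{eq:rec}. Put $\alpha_j=\gamma_j-a_j$. Then $\alpha_0=\alpha$, $0<|\alpha_j|_p<1$ and $1/\alpha_{j-1}=a_j+\alpha_j$, so that $|a_j|_p=1/|\alpha_{j-1}|_p>1$. By induction, \eqref{eq:rec} gives $|B_j|_p=|a_j|_p|B_{j-1}|_p$. Hence $|B_m|_p=\pi(X)$, while $\|M(X)\|_p\le\pi(X)$ by submultiplicativity. Finally,
\[
(\alpha_{j-1},-1)\begin{pmatrix}a_j&1\\1&0\end{pmatrix}=-\alpha_{j-1}\,(\alpha_j,-1).
\]
So $\xi M(X)=\pm\alpha_0\cdots\alpha_{m-1}\,(\alpha_m,-1)$, which has norm $1/\pi(X)$.
\end{proof}

\section{The main result and an application}\label{sec:main}

\subsection{Theorem~\ref{thm:intro} with explicit constants}

\begin{theorem}\label{thm:main}
Let $p$ be a prime, $s$ a $p$-adic floor function and $\alpha=[0,a_1,a_2,\dots]_s$. Assume that $a_1a_2\cdots$ has property $\spadesuit$ or $\clubsuit$ with constant $c\ge0$, and put
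\[
\lambda=3c+1\ \text{ for }\spadesuit,\qquad \lambda=3c+2\ \text{ for }\clubsuit.
\]
Assume that there are real numbers $C_\infty,C_p>1$ and $k$ such that, for all $n\ge1$:
\begin{enumerate}[label=(\roman*)]
\item\label{h1} $\max(|A_n|_\infty,|B_n|_\infty)\le C_\infty^n$;
\item\label{h2} $|B_n|_p\le C_p^n$;
\item\label{h3} $|a_n|_p\ge p^k>C_\infty^{2\lambda}$.
\end{enumerate}
Then $\alpha$ is rational, quadratic or transcendental.
\end{theorem}

The explicit forms of Theorem~\ref{thm:intro} in \cite[Theorems 4.1 and 4.3]{CCMT25} take
\[
k=\left\lfloor\kappa\,\frac{\log C_\infty}{\log p}\right\rfloor+1,
\]
with $\kappa=\max(3,6c+2)$ for $\spadesuit$, and $\kappa=6c+4$ for $\clubsuit$ when $c>0$. In both cases $\kappa\ge2\lambda$, so \ref{h3} holds. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:intro} with these constants. It improves the exponent for $\spadesuit$ when $c<1/6$.

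\begin{remark}\label{rem:zero}
Theorem 4.3 of \cite{CCMT25} has an additional clause for $\clubsuit$ with $c=0$, a value excluded from the definition and from the main theorem of that paper. The clause asserts that $p^k>C_\infty$ suffices. We do not prove it, nor the statements deduced from it, such as \cite[Corollary 1.5(b)]{CCMT25}. The argument given for it in \cite[\S7, Case (1)]{CCMT25} has a gap. It applies the Subspace Theorem to the forms
\[
\alpha X_1-X_2,\qquad \alpha^2X_1-X_3,\qquad \alpha X_2-X_3,
\]
which are linearly dependent: the second is $\alpha$ times the first plus the third. For $c=0$, Theorem~\ref{thm:main} requires $p^k>C_\infty^4$. In Appendix~\ref{app} we lower this to $p^k>C_\infty^2$.
\end{remark}

\subsection{Expansions beginning with long squares}

The floor functions of Ruban \cite{Rub70} and Browkin \cite{Bro78} cut the $p$-adic expansion after its constant term. The digits lie in $[0,p-1]$ for the former and in $(-p/2,p/2)$ for the latter. The next result gains one power of $p$ over \cite[Corollary 1.5(a)]{CCMT25}.

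\begin{corollary}
Let $p$ be odd and $\alpha=[0,a_1,a_2,\dots]_s$. Assume that $a_1a_2\cdots$ begins with arbitrarily long squares $UU$ and that $|B_n|_p^{1/n}$ is bounded. If $s$ is Ruban's function and $|a_n|_p\ge p^3$ for all $n\ge1$, or if $s$ is Browkin's function and $|a_n|_p\ge p^2$ for all $n\ge1$, then $\alpha$ is rational, quadratic or transcendental.
\end{corollary}

\begin{proof}
Property $\spadesuit$ holds with $c=0$, so $\lambda=1$. We have $|a_n|_\infty<p$ (resp.\ $|a_n|_\infty<p/2$), so by \eqref{eq:rec} we may take $C_\infty=p+1$ (resp.\ $C_\infty=p/2+1$). Since $(p+1)^2<p^3$ and $(p/2+1)^2<p^2$, Theorem~\ref{thm:main} applies.
\end{proof}

\section{The key tool: Schlickewei's Subspace Theorem}\label{sec:subspace}

For a vector or a matrix $\mathbf z$ with entries in $\ZZ[1/p]$, put
\[
H_v(\mathbf z)=\max(1,\|\mathbf z\|_v),\qquad H(\mathbf z)=H_\infty(\mathbf z)H_p(\mathbf z).
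\]

\begin{theorem}[Schlickewei \cite{Sch77}]\label{thm:subspace}
Let $d\ge2$ and $\eps>0$. For $v\in\{\infty,p\}$, let $L_{1,v},\dots,L_{d,v}$ be linearly independent linear forms in $d$ variables, with coefficients in $\QQ_v$ that are algebraic over $\QQ$. Then the solutions $\mathbf z\in\ZZ[1/p]^d$ of
\[
\prod_{v\in\{\infty,p\}}\ \prod_{i=1}^d|L_{i,v}(\mathbf z)|_v\le H(\mathbf z)^{-\eps}
\]
lie in finitely many proper subspaces of $\QQ^d$.
\end{theorem}

This is \cite[Theorem 2.3$'$]{Bil08} for $S=\{\infty,p\}$. That statement uses the projective height, which is at most $H(\mathbf z)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose, for a contradiction, that $\alpha$ is algebraic of degree at least $3$. The row vectors $\xi=(\alpha,-1)$ and $e=(1,0)$ form a basis of $\QQ(\alpha)^2$. Hence
\[
L_1(Z)=\xi Z\xi\tr,\qquad L_2(Z)=\xi Ze\tr,\qquad L_3(Z)=eZ\xi\tr,\qquad L_4(Z)=eZe\tr
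\]
are four independent linear forms in the entries of a $2\times2$ matrix $Z$. The pair $(L_1(Z),L_2(Z))$ is the image of $\xi Z$ under a fixed invertible linear map. In particular it is not $(0,0)$ when $Z$ is invertible.

\subsection{Two preliminary results}

\begin{lemma}\label{lem:indep}
If $Z,Z'\in\mathrm{GL}_2(\QQ)$ are not proportional, then
\[
L_1(Z)L_2(Z')-L_1(Z')L_2(Z)\ne0.
\]
\end{lemma}

\begin{proof}
Otherwise $\xi Z'=\mu\,\xi Z$ for some scalar $\mu$. Writing
$Z'Z^{-1}=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$, we get
\[
(g_1\alpha-g_3,\ g_2\alpha-g_4)=(\mu\alpha,-\mu).
\]
Eliminating $\mu$ gives $g_2\alpha^2+(g_1-g_4)\alpha-g_3=0$. The $g_i$ are rational and $\alpha$ has degree at least $3$, so $g_2=g_3=0$ and $g_1=g_4$. Thus $Z'=g_1Z$, contrary to the assumption.
\end{proof}

We now put
\[
\Lambda(Z)=|L_1(Z)|_p\cdot|L_2(Z)|_p\cdot\max(1,|L_3(Z)|_p)\cdot\max(1,|L_4(Z)|_p).
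\]

\begin{proposition}\label{prop:finite}
Let $\eps>0$. Only finitely many $2\times2$ matrices $Z$ with entries in $\ZZ[1/p]$ and determinant $\pm1$ satisfy
\begin{equation}\label{eq:ineq}
\Lambda(Z)\,H_\infty(Z)^4\le H(Z)^{-\eps}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that there are infinitely many solutions. Let $E$ be a subspace of $\mathrm{Mat}_2(\QQ)$, of least possible dimension $d$, that contains infinitely many of them. Proportional matrices of determinant $\pm1$ agree up to sign, so $E$ contains two solutions that are not proportional. Hence $d\ge2$ and, by Lemma~\ref{lem:indep}, the restrictions of $L_1$ and $L_2$ to $E$ are linearly independent over $\QQ(\alpha)$.

The restrictions of $L_1,\dots,L_4$ span the $d$-dimensional space of linear forms on $E$ with coefficients in $\QQ(\alpha)$. So we can complete $L_1,L_2$ to a basis of that space by adding $d-2$ of the forms $L_3,L_4$. We use this basis at the place $p$. Likewise, $d$ of the four matrix entries form a system of coordinates on $E$. We use them to identify $E$ with $\QQ^d$, and we take them as the forms at $\infty$.

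A solution $Z\in E$ then corresponds to a vector $\mathbf z\in\ZZ[1/p]^d$ with $H(\mathbf z)\le H(Z)$. At this vector, the product of the absolute values of the chosen forms is at most $\Lambda(Z)$ at $p$, and at most $H_\infty(Z)^4$ at $\infty$. By \eqref{eq:ineq} and Theorem~\ref{thm:subspace}, the solutions in $E$ lie in finitely many proper subspaces of $E$. One of these contains infinitely many solutions, which contradicts the choice of $d$.
\end{proof}

\subsection{One matrix, two factorizations}

It remains to produce infinitely many solutions of \eqref{eq:ineq}. Let $U,V,W$ stand for the words $U_n,V_n,W_n$ of Definition~\ref{def:words}. Put $u=|U|$ and $P=WUV$. Define words $P',Y,Y'$ and a matrix $K$ by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & P' & Y & Y' & K\\ \hline
\spadesuit & PU & W & WU & J\\
\clubsuit & P\widetilde U & WU & W & I
\end{array}
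\]
In both cases $P$ and $P'$ are prefixes of $a_1a_2\cdots$, the words $Y$ and $Y'$ are prefixes of $P$, and
\[
\pi(P')=\pi(P)\pi(U),\qquad |P|+|Y|\le\lambda u.
\]
We define $Z=Z_n$ by the first equality in
\begin{equation}\label{eq:two}
Z=M(P)\,K\,M(Y)\tr=\pm\,M(P')\,K\,M(Y')\tr.
\end{equation}
The second equality follows from \eqref{eq:sym}: use $M(U)JM(U)\tr=\pm J$ for $\spadesuit$, and $M(U)\tr=M(\widetilde U)$ for $\clubsuit$. The matrix $Z$ has entries in $\ZZ[1/p]$ and determinant $\pm1$.

We apply Lemma~\ref{lem:prefix} to the second factorization for $L_1$ and $L_2$, and to the first for $L_3$ and $L_4$. For instance, $L_2(Z)=\pm\,(\xi M(P'))\,K\,(eM(Y'))\tr$. Since $\|K\|_p=\|e\|_p=1$, we obtain
\begin{equation}\label{eq:four}
\begin{aligned}
|L_1(Z)|_p&\le\frac1{\pi(P')\pi(Y')},&\qquad |L_2(Z)|_p&\le\frac{\pi(Y')}{\pi(P')},\\
|L_3(Z)|_p&\le\frac{\pi(P)}{\pi(Y)},&\qquad |L_4(Z)|_p&\le\pi(P)\pi(Y).
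\end{aligned}
\end{equation}
The last two bounds are at least $1$. Multiplying the four bounds and using \ref{h3}, we find
\[
\Lambda(Z)\le\frac{\pi(P)^2}{\pi(P')^2}=\frac1{\pi(U)^2}\le p^{-2ku}.
\]
The first factorization, together with Lemma~\ref{lem:prefix}, \ref{h1} and \ref{h2}, also gives
\[
H_\infty(Z)\le2\,C_\infty^{\lambda u},\qquad H_p(Z)\le C_p^{\lambda u}.
\]
Therefore, for every $\eps>0$,
\[
\Lambda(Z)\,H_\infty(Z)^4\,H(Z)^{\eps}\le2^{4+\eps}\left(\frac{C_\infty^{4\lambda}\,(C_\infty C_p)^{\lambda\eps}}{p^{2k}}\right)^{u}.
\]
By \ref{h3}, we can fix $\eps>0$ so small that the fraction is less than $1$. Then $Z_n$ satisfies \eqref{eq:ineq} for all large $n$.

Finally, since $1\le\pi(Y')\le\pi(P)$, the first two bounds in \eqref{eq:four} are at most $1/\pi(U)$. So the pair $(L_1(Z_n),L_2(Z_n))$ tends to $(0,0)$ without ever being equal to it, and $Z_n$ takes infinitely many values. This contradicts Proposition~\ref{prop:finite} and proves Theorem~\ref{thm:main}.\qed

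\begin{remark}
The same argument proves Bugeaud's real theorem. For a prefix $X$ of a real expansion put $\pi(X)=B_{|X|}$. Then $\|M(X)\|_\infty=\pi(X)$ and $\|\xi M(X)\|_\infty\le1/\pi(X)$. So \eqref{eq:four} holds for $|\cdot|_\infty$ up to a factor $2$, and $\pi(P')/\pi(P)\ge2^{(u-1)/2}$. In Proposition~\ref{prop:finite} one takes integer matrices and uses Schmidt's theorem at the real place alone. The factor $H_\infty(Z)^4$ then disappears, and with it any need for \ref{h3}.
\end{remark}

\appendix

\section{Words beginning with long palindromes}\label{app}

We prove here the best statement we have in the situation of Remark~\ref{rem:zero}. For comparison, Kalitzin and Murru \cite[Theorem A]{KM26} obtain the conclusion for Ruban's and Browkin's expansions when $\max(|A_n|_\infty,|B_n|_\infty)^{1/n}<p^{1/4}$ for large $n$.

The idea of applying the Subspace Theorem to forms of high degree is taken from Corvaja and Zannier \cite{CZ04} and Evertse and Ferretti \cite{EF08}. We also use Siegel's theorem for $S$-integers \cite[\S7.3]{BG06}: a geometrically irreducible affine curve over $\QQ$ with at least three points at infinity has only finitely many points with coordinates in $\ZZ[1/p]$.

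\begin{proposition}
Let $\alpha=[0,a_1,a_2,\dots]_s$, where $a_1a_2\cdots$ begins with arbitrarily long palindromes. Assume that there are $C_\infty>1$ and $k$ such that $\max(|A_n|_\infty,|B_n|_\infty)\le C_\infty^n$ and $|a_n|_p\ge p^k>C_\infty^2$ for all $n\ge1$. Then $\alpha$ is rational, quadratic or transcendental.
\end{proposition}

\begin{proof}
Suppose that $\alpha$ is algebraic of degree at least $3$. If $X=a_1\cdots a_n$ is a palindrome, then $M(X)=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$ is symmetric. We put $\mathbf x_n=(x,y,z)$ and $t=\pi(X)$. Keeping only infinitely many such $n$, we may assume that $q=xz-y^2$ takes a fixed value $\delta=\pm1$ at the points $\mathbf x_n$.

On symmetric matrices, $L_1=\alpha^2x-2\alpha y+z$, $L_2=\alpha x-y$ and $L_4=x$ are independent. By Lemma~\ref{lem:prefix},
\begin{equation}\label{eq:pal}
|L_1(\mathbf x_n)|_p\le1/t,\qquad |L_2(\mathbf x_n)|_p\le1/t,\qquad |L_4(\mathbf x_n)|_p=t.
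\end{equation}
Also $C_\infty^n\le t^\theta$, where $\theta=\log C_\infty/(k\log p)<1/2$.

Let $h\ge1$. The forms of degree $2h$ in $x,y,z$ make up a space of dimension $D=(h+1)(2h+1)$. We regard them as linear forms in the $D$ monomials of degree $2h$, and we choose two bases.
\begin{itemize}
\item At $p$, take the monomials of degree $2h$ in $L_1,L_2,L_4$. Their product is $(L_1L_2L_4)^{\rho}$ with $\rho=2hD/3$. Its absolute value at $\mathbf x_n$ is at most $t^{-\rho}$.
\item At $\infty$, take the forms $q^{h-j}g$, where $0\le j\le h$ and $g$ runs over the $4j+1$ monomials of degree $2j$ not divisible by $y^2$. They form a basis, by repeated division by $q$ in the variable $y$. The absolute value of their product at $\mathbf x_n$ is at most $t^{\theta\sigma}$, where $\sigma=\sum_{j=0}^h2j(4j+1)=h(h+1)(8h+7)/3$.
\end{itemize}
Since $\sigma/\rho=(8h+7)/(4h+2)$ tends to $2$, we can fix $h$ with $\eta=\rho-\theta\sigma>0$. The vector of monomials of degree $2h$ evaluated at $\mathbf x_n$ has height at most $t^{4h}$. By Theorem~\ref{thm:subspace} with $\eps=\eta/(4h)$, some non-zero homogeneous polynomial $F\in\QQ[x,y,z]$ vanishes at infinitely many of the distinct points $\mathbf x_n$.

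The polynomial $q-\delta$ is irreducible and not homogeneous, so it does not divide $F$. Hence $F=q-\delta=0$ defines a curve. One of its geometrically irreducible components, say $\Gamma$, contains infinitely many $\mathbf x_n$, and is therefore defined over $\QQ$. By \eqref{eq:pal}, the points $(1:x:y:z)$ converge $p$-adically to $(0:1:\alpha:\alpha^2)$. So the projective closure of $\Gamma$ contains this point and all its conjugates. Thus $\Gamma$ has at least three points at infinity, which contradicts Siegel's theorem.
\end{proof}

\end{document}
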